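# Thin sectors and the holonomy of the Funk disc

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muzsnay and Nagy proved that the holonomy group of the Funk disc is $C^\infty$-dense in the group of orientation-preserving diffeomorphisms of the circle. We give a short, self-contained proof. The holonomy of a thin sector reaching almost to the boundary is concentrated near one point of the circle. Such sectors therefore provide an approximate identity, and convolution produces every vector field.

## 1. The theorem and its known proofs

The Funk metric on the open unit disc $\mathbb D\subset\mathbb R^2=\mathbb C$ is

$$F(x,y)=\frac{\sqrt{|y|^2-|x|^2|y|^2+\langle x,y\rangle^2}+\langle x,y\rangle}{1-|x|^2}.$$

Equivalently, for $y\ne0$ it is the unique positive number with $|x+y/F|=1$. The map $y\mapsto x+y$ thus identifies the indicatrix $\{y:F(x,y)=1\}$ with the unit circle $S^1$. The holonomy group $\operatorname{Hol}(x)$ consists of the canonical nonlinear parallel transports of the indicatrix around piecewise smooth loops based at $x$.

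**Theorem** (Muzsnay–Nagy [1, Theorem 6.3]). *For every $x\in\mathbb D$, the closure of $\operatorname{Hol}(x)$ in the $C^\infty$ topology is $\operatorname{Diff}^\infty_+(S^1)$.*

**Previous work.** Muzsnay and Nagy extended the theorem to a class containing the Bryant–Shen spheres [2]. Hubicska and Muzsnay treated projectively flat Randers surfaces of constant curvature [3]. Mezrag and Muzsnay treated spherically symmetric projective metrics of constant curvature in all dimensions [4]. These are the proofs known to me, and they all have the following steps.

1. Show that the curvature, its covariant derivatives and their Lie brackets are tangent to the holonomy group.
2. Compute the curvature and its first two covariant derivatives.
3. Generate a dense Lie algebra by an induction on brackets.
4. Exponentiate, using Omori's theory of regular Fréchet–Lie groups.
5. Apply the Herman–Thurston simplicity theorem for diffeomorphism groups.

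Glutsyuk and Rybnikov [5, §2.2] note that an argument like step 5 can be replaced by subdividing an isotopy.

**What is new.** We replace steps 1–3 by one family of loops and one scalar differential equation with an explicit first integral (§3). Steps 4 and 5 are replaced by a short nearest-point argument of a known type, which we prove in full (§4).

Sections 2–4 are the entire proof, starting from the definition of parallel transport. They use calculus, basic facts about ordinary differential equations, and the completeness of $C^k$. They use no curvature, Lie brackets, Fourier series, infinite-dimensional Lie theory or simplicity theorem.

Section 5 is not needed for the theorem. It shows that the same sectors also give the results of [1] on the Witt algebra and on projectively flat Randers surfaces. We do not treat the Bryant–Shen metrics or higher dimensions.

**Notation.** For $k\ge1$, let $C^k$ be the Banach space of real $2\pi$-periodic functions of class $C^k$. We identify a function $X$ with the vector field $X\partial_\theta$.

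A *velocity* of a subgroup $H\subset\operatorname{Diff}^\infty_+(S^1)$ is a field $\partial_t\gamma_t|_{t=0}$, where $\gamma_t\in H$ for small $|t|$, $\gamma_0=\mathrm{id}$, and $\gamma_t(\theta)$ is smooth in $(t,\theta)$. The velocities form a vector space, as one sees by differentiating $\gamma_{at}\circ\tilde\gamma_{bt}$.

## 2. Parallel transport

By definition, $y(t)$ is parallel along $x(t)$ if $\dot y^i+G^i_{y^j}\dot x^j=0$, where

$$G^i=\tfrac14g^{il}\big((F^2)_{x^jy^l}\,y^j-(F^2)_{x^l}\big),\qquad g_{il}=\tfrac12(F^2)_{y^iy^l}.$$

We recall the classical computation of $G^i$. Put $c=F(x,y)$. Replacing $(x,y)$ by $(x+sv,\,y-scv)$ does not change $x+y/c$, so it does not change $F$. Differentiating in $s$ gives Okada's identity [8]:
$$F_{x^j}=FF_{y^j}.$$
Thus $(F^2)_{x^j}=\frac23(F^3)_{y^j}$, and Euler's identity for homogeneous functions gives $(F^2)_{x^jy^l}\,y^j=2(F^2)_{x^l}$. Since $(F^2)_{x^l}=2Fg_{lj}y^j$, we obtain $G^i=\frac12Fy^i$. The transport equation is therefore

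$$2\dot y+F\dot x+(F_{y^j}\dot x^j)\,y=0.$$

It preserves $F$, by Okada's identity. On the indicatrix, write $p=x+y=e^{i\theta}$. The equation shows that $2\dot p-\dot x$ is a multiple of $p-x$. Taking the determinant with $p-x$ gives

$$\dot\theta=\frac{\det(p-x,\dot x)}{2(1-\langle x,p\rangle)}.\tag{1}$$

Every transport map is thus the flow of a time-dependent vector field on $S^1$, and so lies in $\operatorname{Diff}^\infty_+(S^1)$. Holonomy groups at different points are conjugate by such maps, so it suffices to prove the theorem at $x=0$.

Put $x=re^{i\varphi}$ and $u=\theta-\varphi$. Then (1) reads

$$2(1-r\cos u)(\dot u+\dot\varphi)=-\dot r\sin u+(r\cos u-r^2)\,\dot\varphi .$$

Along a ray from the origin this becomes

$$\frac{du}{dr}=-\frac{\sin u}{2(1-r\cos u)}.\tag{2}$$

Along a circle about the origin it becomes

$$\frac{du}{d\varphi}=-w_r(u),\qquad w_r(u)=\frac32-\frac{1-r^2}{2(1-r\cos u)}\in\Big[\frac12,\frac32\Big].\tag{3}$$

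The bounds on $w_r$ follow from $1-r\cos u\ge1-r$.

## 3. Thin sectors give an approximate identity

For $0\le r<1$, let $T_r(\theta)$ be the solution of (2) with $T_0(\theta)=\theta$, and write $T_r'=\partial_\theta T_r>0$. Fix $r$, and let $\psi_t$ be the flow of (3).

Consider the boundary of a sector: go radially from $0$ to $re^{i\alpha}$, follow the circle to $re^{i(\alpha+t)}$, and return radially to $0$. Its holonomy is

$$\theta\longmapsto\alpha+t+\big(T_r^{-1}\circ\psi_t\circ T_r\big)(\theta-\alpha).$$

This is the identity at $t=0$. Differentiating there, we find that $\operatorname{Hol}(0)$ has the velocities

$$1-K_r(\theta-\alpha),\qquad\text{where}\quad K_r=\frac{w_r\circ T_r}{T_r'}>0,\tag{4}$$

for all $0\le r<1$ and $\alpha\in\mathbb R$.

**Lemma 1.**

(a) *For every $\varepsilon\in(0,\pi)$, the functions $K_r$ are bounded on $[\varepsilon,2\pi-\varepsilon]$, uniformly in $r<1$.*

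(b) *The mass $m_r=\int_0^{2\pi}K_r$ tends to $\infty$ as $r\to1$.*

*Proof.* By (3), it suffices to prove both statements for $1/T_r'$.

Equation (2) has the constant solutions $0$ and $\pi$, and is symmetric under $u\mapsto2\pi-u$. For $0<u<\pi$ it has the first integral

$$\Phi(r,u)=\frac{\cos u-r}{\sin^2u}+\log\cot\frac u2,$$

because

$$d\Phi=-\frac{\sin u\,dr+2(1-r\cos u)\,du}{\sin^3u}.$$

(a) For $r\le1$ we have

$$\Phi(r,u)\ \ge\ \Phi(1,u)=\log\cot\frac u2-\frac1{1+\cos u},$$

and the right side tends to $+\infty$ as $u\to0^+$. So a solution starting in $(0,\pi)$ stays away from $0$ as $r\to1$.

By symmetry, every solution starting in $(0,2\pi)$ stays in a compact part of the region $r\cos u<1$, where (2) is smooth. Hence $T_r(\theta)$ extends smoothly to $(r,\theta)\in[0,1]\times(0,2\pi)$, with $T_r'>0$. Compactness gives (a).

(b) For $0<\theta<\pi/2$,

$$\log\cot\frac{T_1(\theta)}2\ \ge\ \Phi(1,T_1(\theta))=\Phi(0,\theta)\ \ge\ \frac{\cos\theta}{\sin^2\theta}.$$

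Thus $T_1(\theta)\le2\exp(-\cos\theta/\sin^2\theta)$, which is $o(\theta^2)$ as $\theta\to0$. Since $\int_0^\theta T_r'=T_r(\theta)$, the Cauchy–Schwarz inequality gives $\theta^2\le T_r(\theta)\int_0^\theta1/T_r'$. Therefore

$$\liminf_{r\to1}\int_0^{2\pi}\frac1{T_r'}\ \ge\ \frac{\theta^2}{T_1(\theta)}.$$

Now let $\theta\to0$. ∎

**Proposition 2.** *The velocities (4) span a dense subspace of $C^k$, for every $k$.*

*Proof.* Given $X\in C^k$, put

$$X_r(\theta)=\frac1{m_r}\int_0^{2\pi}X(\alpha)\big(K_r(\theta-\alpha)-1\big)\,d\alpha.$$

This is the $C^k$-limit of its Riemann sums, which are linear combinations of the fields (4).

The kernels $K_r/m_r$ are positive and have integral $1$. By Lemma 1, they tend to $0$ uniformly outside every neighbourhood of $0\in\mathbb R/2\pi\mathbb Z$. Hence $X^{(j)}*(K_r/m_r)\to X^{(j)}$ uniformly for each $j\le k$. The remaining constant term $m_r^{-1}\int X$ tends to $0$. So $X_r\to X$ in $C^k$ as $r\to1$. ∎

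## 4. From velocities to diffeomorphisms

The next lemma is an instance of a principle from infinite-dimensional control theory, due to Dudnikov–Samborskii and Heintze–Liu; see [6, Lemma 6]. We prove it using Ekeland's construction of an almost nearest point [7]. The idea is that a point of the closure of the group that is nearest to a target must equal the target, since otherwise some velocity would move it closer.

**Lemma 3.** *If the velocities of a subgroup $H\subset\operatorname{Diff}^\infty_+(S^1)$ are dense in $C^k$ for every $k\ge1$, then $H$ is $C^\infty$-dense in $\operatorname{Diff}^\infty_+(S^1)$.*

*Proof.* Fix $k\ge1$, and let $\|\cdot\|$ be the $C^k$ norm. The lifts to $\mathbb R$ of orientation-preserving $C^k$ diffeomorphisms of $S^1$ form the open convex set

$$\mathcal D=\{f\in\mathrm{id}+C^k:\ f'>0\}.$$

Let $S$ be the closure in $\mathcal D$ of the set of all lifts of elements of $H$. Since $k$ is arbitrary, it suffices to show that $S=\mathcal D$. Since $\mathcal D$ is connected, it suffices to show that $S$ is open.

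Let $g_0\in S$, and choose $\rho>0$ such that the closed ball $\bar B(g_0,2\rho)$ lies in $\mathcal D$. Let $\|f-g_0\|<\rho$. We show that $f\in S$.

*An almost nearest point.* The set $Z=S\cap\bar B(f,\rho)$ is complete. Define a transitive relation on $Z$ by

$$h\preceq g\iff\|f-h\|+\tfrac12\|h-g\|\le\|f-g\|.$$

Starting from $g_0$, let $Z_n=\{h\in Z:h\preceq g_n\}$. Choose $g_{n+1}\in Z_n$ with $\|f-g_{n+1}\|\le\operatorname{dist}(f,Z_n)+2^{-n}$.

The closed sets $Z_n$ are nested, and $\|h-g_{n+1}\|\le2^{1-n}$ for $h\in Z_{n+1}$. So they have exactly one common point $g$. Any $h\preceq g$ lies in every $Z_n$, and hence equals $g$. Thus $\|f-g\|<\rho$ and

$$\|f-h\|+\tfrac12\|h-g\|\ \ge\ \|f-g\|\qquad\text{for all }h\in Z.\tag{5}$$

*This point is $f$.* Put $e=f-g$. Let $X$ be the velocity of a path $\gamma_t$ in $H$, lifted so that $\gamma_0=\mathrm{id}$, and put $Y=X\circ g$.

Left composition with $\gamma_t$ is $C^k$-continuous, so it preserves $S$. Hence $h_t=\gamma_t\circ g=g+tY+o(t)$ lies in $Z$ for small $t>0$. Insert

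$$f-h_t=(1-t)e+t(e-Y)+o(t)$$

into (5), use the triangle inequality, and let $t\to0^+$. This gives

$$\|e-Y\|+\tfrac12\|Y\|\ \ge\ \|e\|.$$

The map $X\mapsto X\circ g$ is a bounded linear automorphism of $C^k$, so these $Y$ are dense in $C^k$. Letting $Y\to e$ gives $\frac12\|e\|\ge\|e\|$. Thus $e=0$ and $f=g\in S$. ∎

**Proof of the Theorem.** By §2, $\operatorname{Hol}(0)$ lies in the closed subgroup $\operatorname{Diff}^\infty_+(S^1)$ of $\operatorname{Diff}^\infty(S^1)$. By Proposition 2 and Lemma 3, it is dense there. ∎

## 5. Complements

The proof above bypasses the infinitesimal holonomy algebra $\mathfrak{hol}^*(x)$. Its density can nevertheless be deduced from Proposition 2 without computing the curvature. The deduction follows the classical Ambrose–Singer and Nijenhuis arguments for analytic connections.

On the indicatrix bundle $\mathbb D\times S^1$, let $v^h$ be the horizontal lift, given by (1), of a constant vector field $v$. As in [1], the curvature field is $\xi=[e_1^h,e_2^h]$, and $\nabla_v\eta=[v^h,\eta]$ for a vertical field $\eta$. Let $E_x$ be the linear span of the fields

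$$\nabla_{v_1}\cdots\nabla_{v_n}\xi\qquad(n\ge0),\tag{6}$$

restricted to the fibre over $x$. By definition, $E_x\subset\mathfrak{hol}^*(x)$.

**Corollary 4.**

(i) *For every $x\in\mathbb D$, the space $E_x$ is $C^\infty$-dense in the smooth vector fields on $S^1$.*

(ii) *$E_0$ is the space of trigonometric polynomial fields. In particular, $\mathfrak{hol}^*(0)$ contains the real Witt algebra* [1, Theorem 6.2].

(iii) *The Theorem remains true if only loops in a given open neighbourhood $U$ of $x$ are allowed.*

*Proof.* Fix $k$, and let bars denote closure in $C^k$. Let $P_s$ be transport along the segment from $x$ to $x+sv$. It is induced by the flow of $v^h$, so

$$\frac d{ds}P_s^*\eta_{x+sv}=P_s^*(\nabla_v\eta)_{x+sv}.\tag{7}$$

(i) Equation (1) is real-analytic and the circle is compact. So for $\eta$ of the form (6), the curve $s\mapsto P_s^*\eta_{x+sv}$ in $C^k$ is real-analytic. By (7), its Taylor coefficients at $0$ lie in $E_x$, so it vanishes identically modulo $\overline{E_x}$. Hence

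$$P_s^*\,\overline{E_{x+sv}}\subset\overline{E_x}.\tag{8}$$

In the coordinates $(r,\varphi,u)$, the horizontal lifts of the two polar coordinate fields are

$$A=\partial_r-\frac{\sin u}{2(1-r\cos u)}\,\partial_u,\qquad B=\partial_\varphi-w_r\partial_u.$$

Since curvature is a $2$-form on the base, $r\xi=[A,B]=-[A,w_r\partial_u]$. Pull this identity back by the flow of $A$ along the ray $\varphi=\alpha$ and integrate. Using $K_r\partial_\theta=T_r^*(w_r\partial_u)$ and $K_0=1$, we get

$$1-K_r(\,\cdot-\alpha)=\int_0^r s\,P_s^*\xi_{se^{i\alpha}}\,ds,$$

where $P_s$ is transport from $0$ to $se^{i\alpha}$. The right side lies in $\overline{E_0}$ by (8). Proposition 2 gives $\overline{E_0}=C^k$. Then (8), applied to the segment from $x$ to $0$, gives $\overline{E_x}=C^k$.

(ii) For fixed $n$, the fields (6) at $0$ span a finite-dimensional rotation-invariant space. Such a space is a sum of some of the spaces $\operatorname{span}(\cos j\theta,\sin j\theta)$. By density, every $j\ge0$ occurs for some $n$.

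(iii) For $z\in U$, let $L_z$ be the $C^k$-closure of the velocities of the holonomy group at $z$ formed from loops in $U$.

Let $h_{s,t}$ be the holonomy of the small rectangle at $z$ with sides $se_1$ and $te_2$. It is a commutator of the flows of $e_1^h$ and $e_2^h$, and it is the identity when $st=0$. So

$$\xi_z=\pm\lim_{s\to0}s^{-1}\,\partial_th_{s,t}|_{t=0}\in L_z.$$

Transport within $U$ conjugates these holonomy groups, so $P_s^*L_{z+sv}=L_z$ for small $s$. By (7) and induction on $n$, we get $E_z\subset L_z$ for all $z\in U$. Now apply (i) and Lemma 3. ∎

The last corollary recovers [1, Theorem 5.5] and its strengthening in [3]. Like those papers, it uses Shen's classification [9, Theorem 1.1]. This states that a non-Riemannian, locally projectively flat Randers metric of non-zero constant flag curvature is, up to a constant factor, locally isometric to $F_a(x,y)$ or $F_a(x,-y)$, where

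$$F_a(x,y)=F(x,y)+\frac{\langle a,y\rangle}{1+\langle a,x\rangle},\qquad|a|<1.$$

**Corollary 5.** *At every point $x$ of a connected surface with such a metric, $\mathfrak{hol}^*(x)$ and the velocities of $\operatorname{Hol}(x)$ are both dense in the smooth vector fields on the indicatrix. In particular, both spaces are infinite-dimensional. The closure of $\operatorname{Hol}(x)$ contains every orientation-preserving diffeomorphism of the indicatrix.*

*Proof.* A constant factor does not change parallel transport, and reversing the metric conjugates it by $y\mapsto-y$. By Corollary 4 and its proof, it suffices to show that $F_a$ is isometric to $F$. This is an instance of the known projective covariance of Funk metrics (see [10]), and can be checked directly.

The projective map $\pi(x)=x/(1+\langle a,x\rangle)$ sends $\mathbb D$ onto the interior of an ellipse. Substitution gives

$$\pi\Big(x+\frac y{F(x,y)}\Big)=\pi(x)+\frac{d\pi_x(y)}{F_a(x,y)}.$$

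Let $\sigma$ be $\pi$ followed by an affine map taking this ellipse to the unit circle. Then $|\sigma(x)+d\sigma_x(y)/F_a(x,y)|=1$, which says that $\sigma^*F=F_a$. ∎
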